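# A Koch–Tataru theorem for the compressible Navier–Stokes equations with large density variations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that strong solutions of the barotropic compressible Navier–Stokes equations in $\mathbb R^2$ and $\mathbb R^3$ are global if the initial momentum is small in $BMO^{-1}\cap H^{-1}$ and the initial density is close to a constant in $L^2$. The smallness threshold depends on the initial density only through its upper and lower bounds. We also obtain global weak solutions for discontinuous densities and distributional momenta, whose energy may be infinite.

## 1. Introduction

Let $N\in\{2,3\}$, $\mu>0$, $\nu:=\mu+\lambda>0$ and $L=\mu\Delta+\lambda\nabla\operatorname{div}$. We study
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-Lu+\nabla P(\rho)=0 \tag{1}
$$
in $\mathbb R^N$, with initial density $\rho_0$ and initial momentum $m_0=\rho_0u_0$. Fix positive numbers $\bar\rho$ and $M$ with $M^{-1}<\bar\rho<M$. Throughout,
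$$M^{-1}\le\rho_0\le M .$$

### Previous results

**(a)** Wang, Wang and Zhang [WWZ] proved global well-posedness for $N=3$ and $(\rho_0-\bar\rho,u_0)\in H^s\times H^{s-1}$, $s\ge3$, when $\|\rho_0-\bar\rho\|_{L^2}$ is small and
$$
\|u_0\|_{\dot H^{-\sigma}}+\|u_0\|_{\dot B^{3/p-1}_{p,1}}\le c\big(1+\|\rho_0-\bar\rho\|_{\dot B^{3/p}_{p,1}\cap H^s}+\|u_0\|_{L^2}\big)^{-5}. \tag{2}
$$
Here $3<p<6$ and $1-3/p<\sigma<3/p$. They left the two-dimensional case open.

**(b)** Large density variations are also allowed by the small-energy theory of Hoff [Ho] and Huang–Li–Xin [HLX]. The scaling-invariant conditions of Wen [We] and Xu–Zhong [XZ] allow them too, and involve the energy and $\|\nabla u_0\|_{L^2}$. Other classes of large solutions appear in [FZZ, HHW].

**(c)** The global theory in critical spaces [D, CD, CMZ1, Ha1] requires $(\rho_0-\bar\rho,u_0)$ to be small in $\dot B^{N/p}_{p,1}\times\dot B^{N/p-1}_{p,1}$, together with a low-frequency condition. In particular, $\rho_0$ is uniformly close to $\bar\rho$. The best results, by Guo–Song–Yang [GSY] and Chen–Guo [CG], reach all $p<2N$. For $p\ge2N$ the solution map is discontinuous in these spaces [CMZ2, IO].

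**(d)** For the incompressible equations, smallness in $BMO^{-1}$ suffices, by Koch and Tataru [KT]. Haspot [Ha2] obtained a compressible analogue for radial solutions with density-dependent viscosity. For inhomogeneous incompressible fluids, the global $BMO^{-1}$ result of [HN+] needs $\rho_0$ uniformly close to a constant, with a threshold depending on $\|\rho_0\|_{C^2}+\|u_0\|_{L^2}$.

### New results

For a vector distribution $m$, put
$$
\beta_m(r)=r^{-N/2}\sup\big\{|\langle m,\phi\rangle|:\ x\in\mathbb R^N,\ \phi\in C_c^\infty(B(x,r)),\ \|\nabla\phi\|_{L^2}\le1\big\},
$$
$$
\|m\|_*=\sup_{0<r\le1}\beta_m(r),\qquad [m]=\int_0^1\beta_m(r)\,\frac{dr}r .
$$
Write $\langle f\rangle_B$ for the mean of $f$ on $B$. The Cauchy–Schwarz and Poincaré inequalities give
$$
\beta_{\operatorname{div}f}(r)\le C\sup_B\big\langle|f-\langle f\rangle_B|^2\big\rangle_B^{1/2},\qquad
\beta_m(r)\le Cr\sup_B\langle|m|^2\rangle_B^{1/2}, \tag{3}
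$$
where $B$ runs over the balls of radius $r$. Hence
$$\|m\|_*\le C\|m\|_{BMO^{-1}},\qquad \|m\|_*\le C\|m\|_{L^N}.$$
Such local $H^{-1}$ descriptions of $BMO^{-1}$ appear in [MV].

Except in Corollary 2, we assume that $P\in C[0,\infty)\cap C^\infty(0,\infty)$ and that, for some $\gamma\ge1$ and $\gamma_0,C_P>0$,
$$
P'(\bar\rho)>0,\qquad(\rho-\bar\rho)(P(\rho)-P(\bar\rho))>0\quad\text{for }0\le\rho\ne\bar\rho, \tag{P1}
$$
$$
|P(\rho)|+\rho|P'(\rho)|\le C_P(1+\rho)^\gamma,\qquad P(\rho)\ge C_P^{-1}\rho^{\gamma_0}-C_P. \tag{P2}
$$
This covers $P=A\rho^a$ for all $A,a>0$.

A *strong solution* satisfies $\inf\rho>0$, $(\rho-\bar\rho,u)\in C_tH^2$ and $u\in L^2_tH^3$ on compact time intervals.

**Theorem 1.** *There are $\varepsilon,C>0$, depending only on $N,\mu,\lambda,P,\bar\rho,M$, with the following property. If $(\rho_0-\bar\rho,u_0)\in H^2$ and*
$$
\|\rho_0-\bar\rho\|_{L^2}+\|m_0\|_{H^{-1}}+\|m_0\|_*\le\varepsilon, \tag{4}
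$$
*then (1) has a unique global strong solution. For all $t>0$,*
$$
\|u(t)\|_{L^\infty}\le C\min(1,t)^{-1/2},\qquad \|\rho(t)\|_{L^\infty}\le C\min(1,t)^{-1/\gamma_0}, \tag{5}
$$
$$
\|\log\rho(t)\|_{L^\infty}\le\log M+\tfrac12+C[m_0]. \tag{6}
$$

**Corollary 2.** *Assume only that $P$ is smooth on $[\frac1{2M},2M]$ and satisfies (P1) there. For every $2\le p<\infty$ there is $\varepsilon_p>0$, depending only on $p,N,\mu,\lambda,P,\bar\rho,M$, such that $H^2$ data with*
$$
\|\rho_0-\bar\rho\|_{L^2}+\|m_0\|_{H^{-1}}+\|m_0\|_{\dot B^{N/p-1}_{p,1}}\le\varepsilon_p
$$
*generate a unique global strong solution, and $\frac1{2M}\le\rho\le2M$. In particular, the theorem of [WWZ] holds with the right side of (2) replaced by $c(1+\|\rho_0-\bar\rho\|_{\dot B^{3/p}_{p,1}})^{-1}$.*

**Theorem 3.** *Assume (P1), (P2), and that $P$ is nondecreasing. Let $\rho_0$ be measurable and let $m_0\in H^{-1}$. If (4) holds, then (1) has a global distributional solution with data $(\rho_0,m_0)$. It satisfies (5), and $(1+\rho)|u|^2\in L^1((0,T)\times\mathbb R^N)$ for all $T<\infty$.*

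These results improve on [WWZ] in three ways.

- The range $p<6$ is replaced by the Koch–Tataru endpoint. This also passes the barrier $p<2N$ in (c).
- The threshold in (4) depends neither on derivatives of $\rho_0$ nor on the energy.
- Dimension two is included.

To my knowledge, Theorem 1 is the first global result at the $BMO^{-1}$ level for (1) with constant viscosities in these dimensions.

**Example.** Fix $0\ne\varphi\in C_c^\infty$ and any admissible $\rho_0$ with $\|\rho_0-\bar\rho\|_{L^2}\le\varepsilon/2$. Take the compressive velocity $u_0=\varepsilon_1k\sin(kx_1)\varphi\,e_1$. Then
$$
m_0=-\varepsilon_1\partial_1\big(\cos(kx_1)\rho_0\varphi\big)e_1+\varepsilon_1\cos(kx_1)\,\partial_1(\rho_0\varphi)\,e_1 .
$$
In the norms of (4), the first term is at most $C_\varphi M\varepsilon_1$. The second tends to zero as $k\to\infty$, by density of $C_c^\infty$ in $L^2\cap L^N$. So Theorem 1 applies for all large $k$, with $\varepsilon_1$ independent of $\rho_0$ and $k$. Yet $\|u_0\|_{\dot B^{N/p-1}_{p,1}}\simeq\varepsilon_1k^{N/p}\to\infty$ for every $p<\infty$. For this profile, (a) and (c) allow only amplitudes $o(k^{1/2})$, whereas we allow amplitudes of order $k$.

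**Scope.** We do not treat initial vacuum. Our low-frequency hypothesis is of $L^2$ type, so we do not recover the low-frequency classes in (c). We claim neither uniqueness in Theorem 3 nor continuity of the solution map in critical norms.

**Method.** As in [WWZ], we first cross an initial layer and then use Hoff's energy method. The new part is the initial layer, in which the density is controlled only in an averaged sense. We obtain a Carleson bound of Koch–Tataru type by testing the momentum equation with the time primitive of $u$. This is a localized form of the classical duality argument (see [PS]), and it never differentiates $\rho$. We then show that the integral of the effective viscous flux along trajectories is small in $BMO$. The John–Nirenberg inequality turns this into the required density bound. Hypotheses on the momentum rather than the velocity were used earlier in [Ha2, HS+, CG].

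## 2. Preliminaries

We write $\|\cdot\|_k$ for the $L^k(\mathbb R^N)$ norm and $\|\cdot\|=\|\cdot\|_2$. Constants depend only on $N,\mu,\lambda,P,\bar\rho,M$ unless stated otherwise.

We use the classical local theory (cf. [MN, V]): $H^2$ data have a unique maximal strong solution on $[0,T^*)$, and it continues as long as $\|(\rho-\bar\rho,u)\|_{H^2}+\|1/\rho\|_\infty$ stays bounded.

We also use elliptic $L^k$ estimates, the Hardy–Littlewood maximal operator $\mathcal M$, and the following two facts [St].

- **John–Nirenberg.** If $\|f\|_{BMO}\le c_N$, then $\langle e^{|f-\langle f\rangle_B|}\rangle_B\le3/2$ for all balls and cubes $B$.
- **Carleson embedding.** If a positive measure $\sigma$ satisfies $\sigma((0,r^2)\times B(x,r))\le Ar^N$ for all $x,r$, then $\int\langle|f|\rangle_{B(z,2\sqrt s)}^k\,d\sigma(s,z)\le C_kA\|f\|_k^k$ for $1<k<\infty$.

### Hoff's identities

Let $\dot f=D_tf=\partial_tf+u\cdot\nabla f$, and set
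$$
\pi=P(\rho)-P(\bar\rho),\quad h=\rho P'(\rho),\quad F=\nu\operatorname{div}u-\pi,\quad\omega_{ij}=\partial_ju_i-\partial_iu_j .
$$
Then $\dot\pi=-h\operatorname{div}u$, and
$$
\Delta F=\operatorname{div}(\rho\dot u),\quad
\mu\Delta\omega_{ij}=\partial_j(\rho\dot u_i)-\partial_i(\rho\dot u_j),\quad
\Delta u=\nu^{-1}\nabla(F+\pi)+\operatorname{div}\omega. \tag{7}
$$
If $X(t,y)$ is the flow of $u$, then
$$
\nu D_t\log\rho=-\pi-F,\qquad\rho(t,X)\det\nabla X=\rho_0. \tag{8}
$$

Write the momentum equation as $\rho\dot u=\operatorname{div}S$, with $S=\mu\nabla u+(\lambda\operatorname{div}u-\pi)I$. Applying $\partial_t+\operatorname{div}(u\,\cdot)$ gives
$$\rho D_t\dot u_i=\partial_j(\dot S_{ij}+S_{ij}\operatorname{div}u-S_{ik}\partial_ku_j).$$
Since $D_t\nabla u=\nabla\dot u-(\nabla u)^2$, it follows that
$$
\rho D_t\dot u-L\dot u=\operatorname{div}R,\qquad|R|\le C|\nabla u|(|\nabla u|+|\pi|+|h|). \tag{9}
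$$
For strong solutions, $\dot u\in C_tL^2\cap L^2_tH^1$ and $\partial_t\dot u\in L^2_tH^{-1}$. This justifies the energy estimates below.

### Weighted energy

Let $a(v,z)=\int\mu\nabla v:\nabla z+\lambda\operatorname{div}v\operatorname{div}z$. Then $a(v,v)\ge\min(\mu,\nu)\|\nabla v\|^2$. If $0<w\le1$ and $|\nabla w|\le\theta w$ with $0\le\theta\le1$, the product rule gives
$$
\begin{aligned}
|a(v,w^2z)-a(wv,wz)|&\le C\theta\int w^2\big(|\nabla v||z|+|v||\nabla z|+|v||z|\big),\\
a(wv,wv)&\ge c\|w\nabla v\|^2-C\theta\|wv\|^2 .
\end{aligned} \tag{10}
$$
Consequently, if $\rho D_tv-Lv=\operatorname{div}R$, testing with $w^2v$ gives
$$
\frac d{dt}\|w\sqrt\rho\,v\|^2+c\|w\nabla v\|^2\le C\theta\|wv\|^2+2\theta\|u\|_\infty\|w\sqrt\rho\,v\|^2+C\|wR\|^2. \tag{11}
$$

### Continuation

**Lemma 4.** *If $T^*<\infty$, there is no interval $(t_1,T^*)$ on which $\log\rho$ is bounded, $u\in L^\infty H^1$ and $\dot u\in L^\infty L^2\cap L^2H^1$.*

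*Proof.* Suppose there is one, and let constants depend on the solution. The continuity equation bounds $\|\rho-\bar\rho\|$. Put $f=1+\|\dot u\|_{H^1}\in L^2(t_1,T^*)$ and $Y=\|\nabla\log\rho\|_{L^2\cap L^4}$. By (7),
$$\|(F,\omega)\|_{H^1\cap W^{1,4}}\le Cf,\qquad\|\nabla^2u\|_4\le C(f+Y).$$
The Beale–Kato–Majda inequality (see [HLX]) gives
$$
\|\nabla u\|_\infty\le C\big(1+\|\nabla u\|+\|(\operatorname{div}u,\omega)\|_\infty\log(2+\|\nabla^2u\|_4)\big)\le Cf^2\log(2+Y).
$$
Differentiating (8) gives $Y'\le C(1+\|\nabla u\|_\infty)Y+Cf$. Hence $Y$ is bounded.

Now (7) yields $\|u\|_{H^2}\le C$, $\|\nabla u\|_{W^{1,4}}\le Cf$ and $\|\nabla u\|_{H^2}\le C(f+\|\rho-\bar\rho\|_{H^2})$. The continuity equation then gives
$$\frac d{dt}\|\rho-\bar\rho\|_{H^2}\le Cf\,(1+\|\rho-\bar\rho\|_{H^2}).$$
So the solution continues past $T^*$, a contradiction. ∎

## 3. The velocity in the initial layer

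Set $q=12\gamma$ and
$$
U(t,x)=\int_0^tu(s,x)\,ds,\qquad E=|u|^2+t|\nabla u|^2,\qquad\Theta=|\rho-\bar\rho|(1+\rho)^{2\gamma}.
$$
By (P2),
$$
(1+\rho)\pi^2+\pi^4\le C\Theta^2,\qquad h^2\le C(1+\Theta),\qquad\Theta^2\le C(1+\rho^q). \tag{12}
$$
With $B=B(x,\sqrt t)$, define
$$
\mathcal N(t,x)=\Big(\int_0^t\langle E(s)\rangle_B\,ds\Big)^{1/2}+\langle|\nabla U(t)|^2\rangle_B^{1/2}+\sqrt t\,|u(t,x)|+t\langle|\nabla u(t)|^4\rangle_B^{1/4}.
$$

Until Proposition 10, we take $T\le\frac12$ with $T<T^*$, and we assume
$$
\mathcal N(t,x)\le\eta,\qquad\langle\rho(t)^q\rangle_{B(x,\sqrt t)}\le(2M)^q\qquad(0<t\le T,\ x\in\mathbb R^N). \tag{H}
$$
The small constants $\eta\le\frac14$ and $\theta\in(0,1]$ are fixed in Lemmas 5 and 6. The constants in those two proofs do not depend on them.

A *$t$-weight* is a Lipschitz function $0<w\le1$ with $|\nabla w|\le\theta t^{-1/2}w$. It is also an $s$-weight for $s\le t$. Its values on a ball of radius $O(\sqrt t)$ are comparable. We will use $w\equiv1$ and $w_{t,x}=\exp(-\theta|\cdot-x|/\sqrt t)$. Define
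$$
\begin{aligned}
\mathcal E_w(t)^2&=\int_0^t\!\!\int w^2E+\sup_{s\le t}\|w\nabla U(s)\|^2,\qquad
\mathcal P_w(t)=t\sup_{s\le t}\|w\Theta(s)\|,\\
\alpha_w(t)^2&=\int_{t/4}^t\int w^2E+\mathcal P_w(t)^2,\\
\mathcal D_w(t)&=\sup\big\{|\langle m_0,w^2\phi\rangle|:\ \phi\in H^1,\ \|w\nabla\phi\|+t^{-1/2}\|w\phi\|\le1\big\}.
\end{aligned}
$$

**Rescaling.** To *rescale $t$ to $1$* means to replace $(\rho,u,\pi,h,\Theta)(s,x)$ by
$$(\rho,\sqrt t\,u,t\pi,th,t\Theta)(ts,\sqrt t\,x).$$
This preserves the equations and (H). It preserves (12) because $t\le1$. It multiplies each of $\mathcal E_w,\mathcal P_w,\alpha_w,\mathcal D_w$ by $t^{-N/4}$.

**A substitute for pointwise density bounds.** By (H),
$$
|X(s,y)-y|\le\sqrt s/2. \tag{13}
$$
So the flow maps $B(x,\sqrt s/2)$ into $B=B(x,\sqrt s)$, and conservation of mass gives $\langle\rho(s)\rangle_B\ge c$. Therefore
$$
c|\langle v\rangle_B|\le\langle\rho|v|\rangle_B+\langle\rho|v-\langle v\rangle_B|\rangle_B\le C\big\langle\rho|v|^2+s|\nabla v|^2\big\rangle_B^{1/2}.
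$$
Conversely, $\langle\rho|v|^2\rangle_B\le C\langle|v|^6\rangle_B^{1/3}\le C\langle|v|^2+s|\nabla v|^2\rangle_B$. Using Poincaré's inequality and integrating against $w(x)^2dx$, we get, for every $s$-weight,
$$
\|wv\|^2+s\|w\nabla v\|^2\simeq\|w\sqrt{\rho(s)}\,v\|^2+s\|w\nabla v\|^2. \tag{14}
$$

**Lemma 5.** *If $\theta$ and $\eta$ are small, then $\mathcal E_w(t)\le C(\mathcal D_w(t)+\mathcal P_w(t))$ for all $t\le T$ and all $t$-weights $w$.*

*Proof.* Rescale $t$ to $1$ and drop the subscripts.

*Step 1.* Apply (11) with $v=u$ and $R=-\pi I$, multiply by $s$, and integrate. By (14), for small $\theta$,
$$
\int_0^1\!\!\int w^2E\le C\int_0^1\|w\sqrt\rho\,u\|^2ds+C\mathcal P^2. \tag{15}
$$

*Step 2.* Fix $\tau\le1$ and let $V(s)=U(\tau)-U(s)$. Integration by parts in time gives $\int_0^\tau a(u,w^2V)=\int_0^\tau a(U,w^2u)$. Testing the momentum equation with $w^2V$ therefore yields
$$
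\int_0^\tau\|w\sqrt\rho\,u\|^2+\int_0^\tau a(U,w^2u)=\langle m_0,w^2U(\tau)\rangle+\int_0^\tau\!\!\int(\rho u\otimes u+\pi I):\nabla(w^2V). \tag{16}
$$
We have $\|wU(s)\|\le\sqrt s\,\mathcal E$, and hence $\int_0^1\|wU\|\,\|w\nabla u\|\,ds\le\mathcal E^2$. So (10) gives
$$
\int_0^\tau a(U,w^2u)\ge\tfrac12a(wU(\tau),wU(\tau))-C\theta\mathcal E^2\ge c\|w\nabla U(\tau)\|^2-C\theta\mathcal E^2 .
$$
The terms in (16) containing $m_0$ and $\pi$ are at most $C(\mathcal D+\mathcal P)\mathcal E$.

*Step 3.* Since $|V|\le2\eta$, the convection term is at most
$$
C\int_0^\tau\!\!\int w^2\rho|u|^2\big(\eta+|\nabla U(s)|+|\nabla U(\tau)|\big).
$$
Let $A_sG(z)=\langle|G|^{12/7}\rangle_{B(z,2\sqrt s)}^{7/12}$. On $B=B(x,\sqrt s)$, use Hölder's inequality with exponents $12,3,\frac{12}7$, then (H) and Sobolev's inequality. This gives $\langle\rho|u|^2|G|\rangle_B\le C\langle E\,A_sG\rangle_B$. Hence
$$
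\int w^2\rho|u|^2|G|\le C\int w^2E\,A_sG .
$$
By (H), $A_s(\nabla U(s))\le C\eta$. So the first two contributions are at most $C\eta\mathcal E^2$.

For the third, let $G=\nabla U(\tau)$ and note that $wA_sG\le CA_s(wG)$. By (H), $1_{s<1}E\,dz\,ds$ is a Carleson measure with constant $C\eta^2$; for radii larger than $1$ this follows by covering. Apply the Carleson embedding with $f=|wG|^{12/7}$ and $k=7/6$:
$$
\int_0^1\!\!\int w^2E\,A_sG\le C\mathcal E\Big(\int_0^1\!\!\int E\,|A_s(wG)|^2\Big)^{1/2}\le C\eta\,\mathcal E\,\|wG\|\le C\eta\mathcal E^2 .
$$

Taking the supremum over $\tau$ in (16) and using (15), we obtain
$$
\mathcal E^2\le C(\mathcal D+\mathcal P)\mathcal E+C\mathcal P^2+C(\theta+\eta)\mathcal E^2 .
$$
Since $\mathcal E$ is finite, the last term can be absorbed. ∎

**Lemma 6.** *Rescale any $t\le T$ to $1$. If $\theta$ is small, then for every $1$-weight $w$,*
$$
\sup_{1/2\le s\le1}\|w(u,\nabla u,\sqrt\rho\,\dot u)\|^2+\int_{1/2}^1\|w(\dot u,\nabla\dot u)\|^2ds\le C\alpha_w(1)^2 .
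$$

*Proof.* Let $s\in[\frac14,1]$ and $B_r=B(x,r)$. Put
$$\ell=\|\sqrt\rho\,\dot u\|_{L^2(B_3)}+\|u\|_{H^1(B_3)}+\|\pi\|_{L^2(B_3)}.$$
By (H), $\|\rho\dot u\|_{L^{12/7}(B_3)}\le C\ell$. Interior estimates for (7) and the embedding $W^{1,12/7}\subset L^4$ give $\|(F,\omega,u)\|_{L^4(B_2)}\le C\ell$. The same norm is at most $C$, by (H) and (12). The last equation in (7) then gives
$$
\|u\|_{W^{1,4}(B_1)}\le C\min(1,\ell)+C\|\pi\|_{L^4(B_2)}. \tag{17}
$$

Set
$$
b_0^2=\|wu\|^2+\|w\nabla u\|^2+\mathcal P_w(1)^2,\qquad b_1=\|w\sqrt\rho\,\dot u\|,\qquad b_2=\|w\nabla\dot u\|.
$$
Raise (17) to the fourth power and integrate against $w(x)^2dx$. Since $\min(1,\ell)^4\le\ell^2$ and $\pi^4\le C\Theta^2$,
$$
\int w^2|\nabla u|^4\le C(b_0^2+b_1^2). \tag{18}
$$
By (12) and (18), the remainder in (9) satisfies $\|wR\|^2\le C(b_0^2+b_1^2)$. By (14), $\|w\dot u\|\le C(b_1+b_2)$. So for small $\theta$, (11) gives
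$$
(b_1^2)'+cb_2^2\le C(b_0^2+b_1^2).
$$
Also $b_1^2=-\int S:\nabla(w^2\dot u)\le Cb_0(b_1+b_2)$, and thus $b_1^2\le C(b_0^2+b_0b_2)$. With $\zeta=s-\frac14$, we deduce
$$
(\zeta^2b_1^2)'+c\zeta^2b_2^2\le Cb_0^2+C\zeta b_0b_2 .
$$
Therefore
$$\sup_{[1/4,1]}\zeta^2b_1^2+\int_{1/4}^1\zeta^2b_2^2\le C\int_{1/4}^1b_0^2\le C\alpha_w(1)^2.$$

Finally, use $D_t\nabla u=\nabla\dot u-(\nabla u)^2$, the bound $|u|\le1$, and (18):
$$
(b_0^2)'\le Cb_0(b_0+b_1+b_2)+C\int w^2|\nabla u|^3\le Cb_0(b_0+b_1+b_2).
$$
Multiplying by $\zeta$ and integrating gives $\sup\zeta b_0^2\le C\alpha_w(1)^2$. ∎

The constants $\theta$ and $\eta$ are now fixed. In the same rescaled variables, (H) gives
$$\|\rho\dot u\|_{L^4(B_5)}\le\|\rho\|_{L^{12}(B_5)}\|\dot u\|_{L^6(B_5)}\le C\|\dot u\|_{H^1(B_5)}.$$
So (7) implies, for a.e. $s\in[\frac12,1]$,
$$
K(s,x):=\|(F,\omega)\|_{W^{1,4}(B(x,4))}\le C\|(\dot u,\nabla\dot u,\nabla u,\pi)\|_{L^2(B(x,5))}. \tag{19}
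$$

Put $\epsilon(t)=\beta_{m_0}(\sqrt t)+t$ and $\mathcal S_w=\mathcal E_w+\mathcal P_w$.

**Lemma 7.** *For $t\le T$, $x\in\mathbb R^N$ and $w=w_{t,x}$,*
$$
t^{-N/4}\mathcal S_w(t)+\mathcal N(t,x)\le C\epsilon(t). \tag{20}
$$
*Moreover, there is a function $\kappa=\kappa_{t,x}$ with $\int_{t/2}^t\kappa\,ds\le C\epsilon(t)$ such that, for a.e. $s\in(t/2,t)$ and all $z,z'\in B(x,2\sqrt t)$,*
$$
\begin{gathered}
|F(s,z)|\le\kappa(s),\qquad|F(s,z)-F(s,z')|\le\kappa(s)\big(|z-z'|/\sqrt t\big)^{1/4},\\
|u(s,z)-u(s,z')|\le\kappa(s)|z-z'|+C\sqrt t .
\end{gathered} \tag{21}
$$

*Proof.* Rescale $t$ to $1$, and keep the letter $t$ for the original time. By (H), (12) and covering, the rescaled functions satisfy
$$\|\Theta(s)\|_{L^2(B)}+\|\pi(s)\|_{L^4(B)}\le Ct$$
on every unit ball $B$, for all $s\le1$. Thus $\mathcal P_w\le Ct$.

Take a standard partition of unity $\chi_j$ subordinate to unit balls $B(x_j,1)$ with bounded overlap. The rescaled momentum satisfies
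$$
|\langle m_0,\chi_jw^2\phi\rangle|\le C\epsilon(t)\,w(x_j)\,\|w(\phi,\nabla\phi)\|_{L^2(B(x_j,1))}.
$$
Since $\sum_jw(x_j)^2\le C$, we get $\mathcal D_w\le C\epsilon(t)$. Lemma 5 now bounds $\mathcal S_w$, and hence the first two terms of $\mathcal N$. Lemma 6 and (17) bound the other two. This proves (20).

By (19) and Lemma 6, $\int_{1/2}^1K(s,x)\,ds\le C\epsilon(t)$. The embedding $W^{1,4}\subset C^{1/4}$ on balls gives the assertions about $F$.

For $u$, let $v=\nu^{-1}\nabla\Delta^{-1}(\pi1_{B(x,4)})$. The kernel $|z|^{1-N}$ lies in $L^{4/3}_{\rm loc}$, so $\|v\|_\infty\le Ct$. In $B(x,4)$ we have $\Delta(u-v)=\nu^{-1}\nabla F+\operatorname{div}\omega$. The interior $W^{2,4}$ estimate and Lemma 6 give
$$
\|\nabla(u-v)\|_{L^\infty(B(x,2))}\le C\big(K(s,x)+\epsilon(t)\big).
$$
Take $\kappa=C(K(\cdot,x)+\epsilon(t))$ and scale back. ∎

## 4. The density in the initial layer

Define
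$$\Phi(t,y)=\int_0^tF(s,X(s,y))\,ds.$$
By (21), each dyadic time interval makes a small contribution to $\Phi$. Under (4), however, we have no uniform bound on the sum of their absolute values. The next two lemmas supply the necessary cancellation.

**Lemma 8.** *For $t\le T$, we have $\Phi(t)=\Phi_1+\Phi_2$, where for every $t$-weight $w$,*
$$
\|w\Phi_1\|\le C\mathcal S_w(t),\qquad\|w^2\Phi_2\|_1\le C\mathcal S_w(t)^2 .
$$

*Proof.* Let
$$\Phi_1(y)=\int_0^tF(s,y)\,ds=\nu\operatorname{div}U(t,y)-\int_0^t\pi(s,y)\,ds.$$
The first bound is immediate.

For the second, fix $\tau\le t$, rescale $\tau$ to $1$, and let $s\in[\frac12,1]$. Put $G(z)=\sup_{r\le1}\langle|\nabla F|\rangle_{B(z,r)}$. By (13) and the standard pointwise inequality for Sobolev functions,
$$
|F(X(s,y))-F(y)|\le C|X(s,y)-y|\,\big(G(X(s,y))+G(y)\big).
$$
By (H) and the $L^4$ maximal theorem, $\int_{B(x,1)}(1+\rho)G^2\le CK(s,x)^2$. Changing variables with (8), we find
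$$
\int w^2\,(G\circ X+G)^2\,dy\le C\int w^2(1+\rho)G^2\le C\int w(x)^2K(s,x)^2dx .
$$
By (19) and Lemma 6, the integral of the right side over $s\in[\frac12,1]$ is at most $C\alpha_w(1)^2$. In the original variables, this proves
$$
\int_{\tau/2}^\tau\!\int w^2|F(s,X)-F(s,y)|\,dy\,ds\le C\alpha_w(\tau)\Big(\int_{\tau/2}^\tau\|w(X(s,y)-y)\|^2\frac{ds}{s^2}\Big)^{1/2}.
$$

Sum over $\tau=2^{-j}t$, $j\ge0$, using the Cauchy–Schwarz inequality. We have $\sum_j\alpha_w(2^{-j}t)^2\le C\mathcal S_w(t)^2$. Hardy's inequality, (8) and (14) give
$$
\int_0^t\|w(X(s,y)-y)\|^2\frac{ds}{s^2}\le4\int_0^t\|w\,u(s,X)\|^2ds\le C\int_0^t\|w\sqrt\rho\,u\|^2ds\le C\mathcal E_w(t)^2 .
$$
This proves the bound on $\Phi_2$. ∎

**Lemma 9.** *Suppose $\epsilon_*:=\sup_{t\le T}\epsilon(t)$ is sufficiently small. For $0\le s\le t\le T$, $t>0$, and all $x,y$,*
$$
\langle|\Phi(t)|\rangle_{B(x,\sqrt t)}+\|\Phi(t)\|_{BMO}\le C\epsilon_*, \tag{22}
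$$
$$
|\Phi(t,y)-\Phi(s,y)|\le\mathcal M(\Phi(t))(y)+C\epsilon_*. \tag{23}
$$

*Proof.* The bound on the mean follows from Lemma 8 and (20). By covering, it also holds on all larger balls.

Let $\tau_j=2^{-j}t$. Fix $n\ge0$ and $y,y'\in B(x,\sqrt{\tau_n})$. For $j\le n$, set
$$
\xi_j=\tau_j^{-1/2}\sup_{s\le\tau_j}|X(s,y)-X(s,y')| .
$$
By (13), $\xi_n\le3$, and both trajectories stay in $B(x,2\sqrt{\tau_j})$ up to time $\tau_j$. For $j<n$, (21) and Gronwall's inequality on $[\tau_{j+1},\tau_j]$ give
$$
\xi_j\le e^{C\epsilon_*}\big(2^{-1/2}\xi_{j+1}+C\tau_j\big)\le\tfrac34\xi_{j+1}+C\tau_j .
$$
Hence $\xi_j\le3(3/4)^{n-j}+C\tau_j$, and $\sum_{j<n}\xi_j^{1/4}\le C$. The Hölder bound in (21) now gives
$$
\operatorname*{osc}_{B(x,\sqrt{\tau_n})}\big(\Phi(t)-\Phi(\tau_n)\big)\le C\epsilon_* .
$$
On the same ball, the mean of $|\Phi(\tau_n)|$ is at most $C\epsilon_*$, by the first sentence of the proof applied at time $\tau_n$. These two facts prove (22).

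With $x=y$, they also prove (23) for $s=\tau_n$. For $s\in[\tau_{n+1},\tau_n]$, (21) gives $|\Phi(\tau_n,y)-\Phi(s,y)|\le C\epsilon_*$. The case $s=0$ follows by continuity. ∎

We now remove hypothesis (H). Put
$$\delta=\|\rho_0-\bar\rho\|+\|m_0\|_{H^{-1}}.$$
The next result does not require $\delta$ to be small.

**Proposition 10.** *There is $\epsilon_0\in(0,\frac12]$ such that, if $\sup_{t\le T}\epsilon(t)\le\epsilon_0$, then $T^*>T$ and (H) holds. Moreover, for $0<t\le T$,*
$$
\|\Theta(t)\|+\mathcal E_1(t)\le C\delta, \tag{24}
$$
$$
\|\rho(t)\|_\infty\le Ct^{-1/\gamma_0},\qquad\|\log\rho(t)\|_\infty\le\log M+C[m_0]+Ct. \tag{25}
$$

*Proof.* Until Step 4, we consider only times $t\le T$ with $t<T^*$.

*Step 1: closing (H).* The suprema over $x$ of the two quantities in (H) are continuous in $t$. As $t\to0$, the first tends to $0$ and the second has upper limit at most $M^q$. So it suffices to improve (H) on any interval where it holds.

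By (20), $\mathcal N\le C\epsilon_0\le\eta/2$. Since $\pi\ge-C$, (8) gives $\rho(t,X)\le Me^{Ct+|\Phi(t)|/\nu}$. Change variables, and use (13), (22) and the John–Nirenberg inequality. For small $\epsilon_0$,
$$
\langle\rho(t)^q\rangle_{B(x,\sqrt t)}\le2^NM^qe^{Ct}\big\langle e^{q|\Phi(t)|/\nu}\big\rangle_{B(x,2\sqrt t)}\le32M^q\le(3M/2)^q .
$$
Thus (H) persists.

*Step 2: pointwise bounds.* By (P1), $\pi>0$ when $\rho>M$, and $\pi<0$ when $\rho<M^{-1}$. Integrate (8) along a trajectory from the last time at which $\rho\in[M^{-1},M]$. This gives
$$
|\log\rho(t,X(t,y))|\le\log M+\nu^{-1}\sup_{s\le t}|\Phi(t,y)-\Phi(s,y)|. \tag{26}
$$
By (21), the supremum is at most $C\sum_{j\ge0}\epsilon(2^{-j}t)$. Since $r^{N/2}\beta_{m_0}(r)$ is nondecreasing and $t\le\frac12$, this sum is at most $C[m_0]+Ct$. This proves the second bound in (25).

For the first, fix a trajectory and set
$$z(s)=\log\rho(s,X)+\nu^{-1}(\Phi(s)-\Phi(t/2)),\qquad t/2\le s\le t.$$
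By (21), $|z-\log\rho|\le1$. By (P2), $\nu z'=-\pi\le C-ce^{\gamma_0z}$. Thus $(e^{-\gamma_0z})'\ge c-Ce^{-\gamma_0z}$, and so $e^{-\gamma_0z(t)}\ge ct$.

*Step 3: the global $L^2$ bound.* Let $f=\Phi(t)$ and $f_1=(|f|-1)_+$. Lemma 8 with $w\equiv1$ gives
$$
\|f_1\|_1\le\int\min(|f|,f^2)\le C\mathcal S_1(t)^2. \tag{27}
$$

Set $k=(2\gamma+1)/\nu$, and take the Calderón–Zygmund decomposition of $f_1$ at height $1$. Outside its cubes, $f_1\le1$ almost everywhere. The cubes have total measure at most $\|f_1\|_1$, and the mean of $f_1$ on each is at most $2^N$. Since $\|f_1\|_{BMO}\le C\epsilon_0$, the John–Nirenberg inequality on each cube yields
$$\int(e^{kf_1}-1)^2\le C\|f_1\|_1.$$
Also $\mathcal Mf\le1+\mathcal Mf_1$, and Jensen's inequality gives $e^{k\mathcal Mf_1}-1\le\mathcal M(e^{kf_1}-1)$. By the $L^2$ maximal theorem,
$$
\int_{\{\mathcal Mf>2\}}e^{2k\mathcal Mf}\le C\int(e^{k\mathcal Mf_1}-1)^2\le C\mathcal S_1(t)^2. \tag{28}
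$$

Now write
$$\|\Theta(t)\|^2=\int(\Theta^2/\rho)(t,X(t,y))\,\rho_0(y)\,dy.$$
By (23) and (26), the integrand is at most $Ce^{2k\mathcal Mf}$. So (28) controls the set $\{\mathcal Mf>2\}$.

On $\{\mathcal Mf\le2\}$, we have $|f|\le2$, and $\rho(t,X)$ lies in a fixed compact subset of $(0,\infty)$. There, by (8), the integrand is at most
$$
C\Big|\log\frac{\rho(t,X)}{\bar\rho}\Big|^2\le C|\rho_0-\bar\rho|^2+C\min(|f|,f^2)+C\Big(\int_0^t|\pi(s,X)|\,ds\Big)^2 .
$$
Moreover, $\|\pi(s,X(s,\cdot))\|^2\le M\int\rho\pi^2\le C\|\Theta(s)\|^2$. Combining these bounds with (27) and Lemma 5, and using $\mathcal D_1(t)\le\|m_0\|_{H^{-1}}$, we get
$$
\|\Theta(t)\|\le C\|\rho_0-\bar\rho\|+C\mathcal S_1(t)\le C\delta+Ct\sup_{s\le t}\|\Theta(s)\| .
$$
Since $t\le\epsilon_0$, the last term can be absorbed. Together with Lemma 5, this proves (24).

*Step 4: continuation.* Since $m_0\in L^\infty$, (3) gives $[m_0]<\infty$. If $T^*\le T$, then (24), (25) and Lemma 6 with $w\equiv1$ give, on $(T^*/2,T^*)$, the bounds excluded by Lemma 4. Hence $T^*>T$. ∎

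## 5. Global strong solutions

### Proof of Theorem 1

Fix $T_0\in(0,\epsilon_0/2]$ so that the term $CT_0$ in (25) is at most $\frac14$. If $\varepsilon\le\epsilon_0/2$, Proposition 10 applies on $(0,T_0]$.

By (25), there is a constant $M_1\ge M$ such that $\rho\le M_1$ on $[T_0/4,T_0]$. By (24), there is $t_0\in[T_0/4,T_0/2]$ with
$$
\|u(t_0)\|_{H^1}+\|\rho(t_0)-\bar\rho\|\le C\delta .
$$
We now follow Hoff's method [Ho], in a form that needs no lower bound on $\rho$. Let $T\in[T_0,T^*)$ be such that $\rho\le2M_1$ on $[t_0,T]$. Set
$$b_0=\|\nabla u\|,\qquad b_1=\|\sqrt\rho\,\dot u\|,\qquad b_2=\|\nabla\dot u\|.$$

*Energy.* On $(0,2M_1]$, the functions $\pi$ and $h$ are bounded. By (P1), the potential energy $\rho\int_{\bar\rho}^\rho(P(s)-P(\bar\rho))s^{-2}ds$ is comparable to $(\rho-\bar\rho)^2$ there. The energy identity gives
$$
\sup_{[t_0,T]}\|(\sqrt\rho\,u,\ \rho-\bar\rho,\ \pi)\|^2+\int_{t_0}^Tb_0^2\le C\delta^2. \tag{29}
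$$
Since $\bar\rho\|v\|^2\le\|\sqrt\rho\,v\|^2+\|\rho-\bar\rho\|\,\|v\|_4^2$, for small $\delta$ we have
$$
\|v\|\le C(\|\sqrt\rho\,v\|+\|\nabla v\|),\qquad v\in H^1. \tag{30}
$$

*First-order estimate.* At each point, either $|\pi|\le2\nu|\operatorname{div}u|$ or $|\pi|\le2|F|$. As $\pi$ is bounded, $\pi^4\le C(|\nabla u|^2+F^4)$. By (7), $\|\nabla(F,\omega)\|\le Cb_1$. As long as $b_0\le1$, the Gagliardo–Nirenberg inequality therefore gives
$$
\|\nabla u\|_4^4\le C\|(F,\omega,\pi)\|_4^4\le C(b_0^2+b_1^N). \tag{31}
$$
Testing the momentum equation with $\dot u$ gives
$$
\frac d{dt}\Big(\tfrac12a(u,u)-\int\pi\operatorname{div}u\Big)+b_1^2\le Cb_0^2+C\|\nabla u\|_3^3\le Cb_0^2+Cb_0b_1^{N/2}\le Cb_0^2+\tfrac12b_1^2 .
$$
By (29), it follows that
$$\sup_{[t_0,T]}b_0^2+\int_{t_0}^Tb_1^2\le C\delta^2.$$
In particular, the condition $b_0\le1$ persists if $\delta$ is small.

*Second-order estimate.* Apply (11) to (9) with $w\equiv1$ and $\theta=0$, and use (31):
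$$
(b_1^2)'+cb_2^2\le C(b_0^2+b_1^2+b_1^4).
$$
Multiply by $\min(1,t-t_0)$ and apply Gronwall's inequality with the integrable coefficient $Cb_1^2$. We obtain
$$
\sup_{[T_0,T]}(b_0^2+b_1^2)+\int_{T_0}^T(b_1^2+b_2^2)\le C\delta^2. \tag{32}
$$

*The density.* By (7) and (30),
$$\|F\|_\infty\le C(\|F\|+\|\nabla F\|_4)\le C(\delta+b_1+b_2).$$
By (P1), there is $c_1>0$ such that $\pi\ge c_1$ for $\rho\in[M,2M_1]$ and $\pi\le-c_1$ for $\rho\le M^{-1}$. So for small $\delta$, (8) gives, for either sign,
$$
\nu D_t(\pm\log\rho-\log M)_+\le\big(C(b_1+b_2)-c_1/2\big)_+\le C(b_1^2+b_2^2).
$$
By (32), each of the quantities $(\pm\log\rho-\log M)_+$ increases by at most $C\delta^2$ along a trajectory on $[T_0,T]$.

In particular, $\rho\le M_1e^{C\delta^2}\le\frac32M_1$ if $\varepsilon$ is small. By continuity, all the estimates hold up to $T^*$. Together with (25), they give (6). Lemma 4 then shows that $T^*=\infty$.

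Finally, (5) follows from (H) and (25) for $t\le T_0$. For $t\ge T_0$, it follows from $\rho\le2M_1$ and (29)–(32). ∎

### Proof of Corollary 2

Extend $P$ outside $[\frac1{2M},2M]$ so that (P1) and (P2) hold. Let $\Delta_j$ be the Littlewood–Paley projections, and put $c_j=2^{j(N/p-1)}\|\Delta_jm_0\|_p$. By Bernstein's inequality, $\|\Delta_jm_0\|_\infty\le C2^jc_j$. Also $\Delta_jm_0=\operatorname{div}f_j$ with $\|f_j\|_p\le C2^{-jN/p}c_j$. Hence (3) gives
$$
\beta_{m_0}(r)\le C\sum_jc_j\min\big(2^jr,(2^jr)^{-N/p}\big).
$$
Thus $\|m_0\|_*+[m_0]\le C_p\|m_0\|_{\dot B^{N/p-1}_{p,1}}$.

For small $\varepsilon_p$, Theorem 1 applies. Since $\frac12<\log2$, (6) gives $\frac1{2M}\le\rho\le2M$. The solution therefore solves the system with the original pressure.

For the last assertion, multiplication by $\rho_0$ is bounded on $\dot B^{3/p-1}_{p,1}$ and on $\dot H^{-\sigma}\subset H^{-1}$ when $3<p<6$ and $0<\sigma<3/p$. Its norm is at most $C(1+\|\rho_0-\bar\rho\|_{\dot B^{3/p}_{p,1}})$ [WWZ, Lemmas 2.7 and 5.5]. So the stated condition on $u_0$ implies our condition on $m_0$. A strong solution propagates the additional $H^s\times H^{s-1}$ regularity, $s\ge3$, by [WWZ, Proposition 5.2]. ∎

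## 6. Proof of Theorem 3

Mollify $\rho_0$ and $m_0$ with a nonnegative kernel, and put $u_0^n=m_0^n/\rho_0^n$. This preserves (4) and the bounds on $\rho_0$. Theorem 1 gives global strong solutions $(\rho^n,u^n)$.

*Uniform control near $t=0$.* Lemma 5 and (24) give
$$
\sup_n\mathcal S_1^n(t)\le C\|(t^{-1}-\Delta)^{-1/2}m_0\|+Ct\delta\longrightarrow0\qquad(t\to0). \tag{33}
$$
By Lemma 8, $\Phi^n(t)\to0$ in $L^1+L^2$, uniformly in $n$. Also $\|\int_0^t\pi^n(s,X^n)\,ds\|\le Ct\delta$. For $\chi\in C_c^\infty$, (8) gives
$$
\int\chi\,\rho^n\log\rho^n\,dx=\int\chi(X^n)\,\rho_0^n\Big(\log\rho_0^n-\frac{\Phi^n(t)}\nu-\frac1\nu\int_0^t\pi^n(s,X^n)\,ds\Big)dy .
$$
Using (13), we conclude that as $t\to0$, uniformly in $n$,
$$
\int\chi\,(\rho^n(t)-\rho_0^n)\to0,\qquad\int\chi\,\big((\rho^n\log\rho^n)(t)-\rho_0^n\log\rho_0^n\big)\to0. \tag{34}
$$

*Compactness for $t>0$.* On compact subintervals of $(0,\infty)$, Lemma 6 and Section 5 bound $\rho^n$ and $u^n$ in $L^\infty_{t,x}$. They also bound $u^n$, $\dot u^n$ and $F^n$ in $L^2_tH^1$, and hence $\partial_tu^n$ in $L^2_{t,x}$.

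Along a subsequence, $u^n\to u$ strongly in $L^2_{\rm loc}$. By the continuity equation, $\rho^n$ and $\rho^n\log\rho^n$ converge in $C_{\rm loc}((0,\infty);H^{-1}_{\rm loc})$. Let $\rho$ be the limit of $\rho^n$, and denote other weak limits by a tilde. The $H^1$ bound on $F^n$ gives $\widetilde{\rho F}=\rho\widetilde F$.

We now use Lions' argument [Li]. On compact subintervals of $(0,\infty)$, $\rho$ is bounded and $u\in L^2_tH^1$. By [DL], $\rho$ is a renormalized solution of the continuity equation. The defect $Z=\widetilde{\rho\log\rho}-\rho\log\rho\ge0$ therefore satisfies
$$
\partial_tZ+\operatorname{div}(Zu)=-\nu^{-1}\big(\widetilde{\rho\pi}-\rho\widetilde\pi\big)\le0,
$$
because $P$ is nondecreasing. By (5), $A=\int_0^{t_2}\|u\|_\infty\,dt$ is finite for each $t_2>0$. Testing with a radial cutoff that shrinks at speed $\|u\|_\infty$ gives
$$
\int_{B(0,r)}Z(t_2)\le\int_{B(0,r+A)}Z(t_1)\qquad(0<t_1<t_2).
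$$

By (H) and (34), $\rho(t)\rightharpoonup\rho_0$ in $L^q_{\rm loc}$ as $t\to0$. By convexity,
$$\rho\log\rho\ge\rho_0\log\rho_0+(1+\log\rho_0)(\rho-\rho_0).$$
With (34), this shows that $Z(t_1)\to0$ in $L^1_{\rm loc}$ as $t_1\to0$. Hence $Z=0$. By strict convexity, $\rho^n\to\rho$ strongly in $L^1_{\rm loc}$ for $t>0$.

*Passage to the limit.* In the weak formulation, place $L$ on the test function. By (12), (H), (14) and (33), the contribution of a time interval $(0,t)$ tends to zero with $t$, uniformly in $n$. On the remaining times, all terms converge. Therefore
$$
\iint\rho\,\partial_t\psi+\rho u\cdot\nabla\psi=-\int\rho_0\psi(0),
$$
$$
\iint\rho u\cdot\partial_t\phi+\rho u\otimes u:\nabla\phi+u\cdot L\phi+P(\rho)\operatorname{div}\phi=-\langle m_0,\phi(0)\rangle
$$
for all $\psi,\phi\in C_c^\infty([0,\infty)\times\mathbb R^N)$. The bounds (5) pass to the limit. The integrability of $(1+\rho)|u|^2$ follows from (14), (24), (29), (30) and Fatou's lemma. ∎
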